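# Gaussian, stable, and frozen heating of a noise-driven Luttinger liquid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the sample-to-sample statistics of the energy absorbed by an isolated Luttinger liquid whose Luttinger parameter carries white noise of strength $g$. We first compute the variance exactly, for all noise strengths and times. The known decay of the relative fluctuations as $1/\sqrt t$ is transient: they pass through a minimum and then grow exponentially. We then derive the weak-noise distribution of the energy on the time scale $t_f=\ln(1/g)/(\pi^2g)$. It is Gaussian for $t<t_f/4$ and Lévy stable, with index $\sqrt{t_f/t}$, afterwards. Beyond $t_f$ the energy is no longer self-averaging, and a typical realization absorbs less than the average by a power of $g$.

## I. Introduction

Noise in a global control parameter heats an isolated quantum system. Because every part of the system feels the same noise, the heating remains random in the thermodynamic limit. It is therefore important to know whether the noise-averaged energy describes a single experimental run.

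D'Alessio and Rahmani [1] raised this question for a Luttinger liquid with $1/K(t)=[1+\xi(t)]/K_0$, starting from the ground state. Here $\xi$ is white noise of strength $g=K_0^2W^2$, and the velocity and lattice spacing are unity. With $s=\pi^2gt$, they found that the absorbed energy per unit length, $\mathcal E$, has the average

$$\mathrm E\,\mathcal E=\frac{\pi}{8s}\left(e^{2s}-1-2s\right).\tag{1}$$

They computed the variance to lowest order in $g$ and obtained $\mathrm{Var}\,\mathcal E/(\mathrm E\,\mathcal E)^2\simeq16/(7t)$ for $1\ll t\ll1/g$ (see also Ref. [2]).

Related work reaches longer times in other settings. A single mode of a randomly time-varying medium acquires a log-normal energy [3], as does the resistance of a disordered wire [4]. Fat-tailed local energies occur in conformal field theories with spatially varying noise [5]. Decorrelation between frequencies is a standard source of self-averaging in random layered media [6]. To our knowledge, the statistics of the total energy of a continuum of modes sharing one noise has not been determined beyond these regimes.

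Our results are as follows. First, Eqs. (9) and (10) give the variance for all $g$ and $t$. They imply that the relative variance diverges exponentially in time for every $g>0$. As $g\to0$ at fixed $s$,

$$\frac{\mathrm{Var}\,\mathcal E}{(\mathrm E\,\mathcal E)^2}=g\,\mathcal R(s)+o(g),\qquad \mathcal R(s)=\frac{64\pi^2s^2}{(e^{2s}-1-2s)^2}\int_0^1y^4V(sy^2)\,dy,\tag{2}$$

with $V$ given in terms of Bessel functions by Eq. (13).

Second, we find the full distribution at later times. Fix $\alpha>0$ and let $g\to0$ with

$$t=t_f/\alpha^2,\qquad t_f=\frac{\ln(1/g)}{\pi^2g}.\tag{3}$$

There is a deterministic scale $a$ such that, in distribution,

$$\begin{aligned}
&(\mathcal E-\mathrm E\,\mathcal E)/\sqrt{\mathrm{Var}\,\mathcal E}\to\mathcal N(0,1), &&\alpha>2,\\
&(\mathcal E-\mathrm E\,\mathcal E)/a\to\mathcal Z_\alpha,\quad \mathrm Ee^{-x\mathcal Z_\alpha}=e^{x^\alpha}, &&1<\alpha<2,\\
&\mathcal E/a\to\mathcal Z_\alpha,\quad \mathrm Ee^{-x\mathcal Z_\alpha}=e^{-x^\alpha}, &&0<\alpha<1,
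\end{aligned}\tag{4}$$

where $x>0$. The variables $\mathcal Z_\alpha$ are the totally skewed stable laws. The two scales in Eq. (4) satisfy

$$\frac{a}{\mathrm E\,\mathcal E}=g^{(1-1/\alpha)^2}s^{O(1)},\qquad \frac{\mathrm{Var}\,\mathcal E}{(\mathrm E\,\mathcal E)^2}=g^{1-2/\alpha^2}s^{O(1)},\tag{5}$$

the second for every $\alpha$. Since $s=\alpha^{-2}\ln(1/g)$, the factors $s^{O(1)}$ are only logarithmic.

This sequence of laws is known for Derrida's random energy model [7,8] and for other sums of *independent* exponentials or products [9,10]. Heuristically, the liquid contains about $1/g$ independent log-normal modes. The actual modes form a correlated continuum, and for $\alpha>1$ any replacement by independent variables must be accurate to a power of $g$. We construct such a replacement below.

## II. Transfer-matrix method

We expand the Hamiltonian to first order in $\xi$ and use the Stratonovich interpretation, as in Ref. [1]. Each momentum $0<q\le\pi$ then carries two oscillators with

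$$H_q=\tfrac q2\left[(1-\xi)p^2+(1+\xi)x^2\right],\qquad \xi\,dt=\sqrt g\,dB,$$

where $B$ is a Brownian motion. With $S_q=\langle x^2+p^2\rangle$, the limit of infinite length $L$ gives

$$\mathcal E=\frac1{2\pi}\int_0^\pi q\,(S_q-1)\,dq.\tag{6}$$

For a given noise realization, the quantum variance of the energy is $\sum_qq^2(S_q^2-1)=O(L)$. Hence $\mathcal E$ is also the outcome of an energy measurement, per unit length. We always take $L\to\infty$ first.

Let $b=(x+ip)/\sqrt2$. The pair $(e^{iqt}b,e^{-iqt}b^\dagger)$ evolves with a matrix $M\in SU(1,1)$ obeying the Itô equation

$$dM=\begin{pmatrix}0&dZ\\dZ^*&0\end{pmatrix}M+\tfrac12M\,dZ\,dZ^*,\qquad dZ=-iq\sqrt g\,e^{2iqt}dB.\tag{7}$$

Then $S=\frac12\mathrm{tr}\,MM^\dagger$, which is within a factor of two of the squared operator norm $|M|^2$.

Besides this *physical model*, we use two auxiliary ones. The *complex model* replaces $B$ by a complex Brownian motion $\tilde B$, with $d\tilde B\,d\tilde B^*=dt$. The *reference model* has $dZ=e^{i\lambda v}d\tilde B_v$, with time $v$ and detuning $\lambda$, and is statistically invariant under shifts of $\lambda$. It is a form of the stochastic Dirac equation familiar from weak localization problems [11]. A single mode of the complex model is a reference mode at $v=gq^2t$. In all three models, starting at a later time only conjugates $M$ by a diagonal unitary matrix.

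## III. Energy fluctuations

### A. Exact variance

Define $U=\langle p^2-x^2\rangle$, $R=-\langle xp+px\rangle$, and $\mu=2gq^2$. The Heisenberg equations, in Itô form, read

$$\begin{aligned}dS&=\mu S\,dt+2q\sqrt g\,R\,dB,\qquad dU=2qR\,dt,\\ dR&=(\mu R-2qU)\,dt+2q\sqrt g\,S\,dB,\end{aligned}\tag{8}$$

with initial values $(S,U,R)=(1,0,0)$. Thus $\mathrm ES=e^{\mu t}$, which gives Eq. (1).

Let primes refer to a second momentum $q'$, and put $\nu=4gqq'$ and $r(t)=e^{-(\mu+\mu')t}\,\mathrm E(SS')$. Itô's rule gives $\dot r=\nu e^{-(\mu+\mu')t}\mathrm E(RR')$. The four correlators of $(U,R)$ with $(U',R')$ evolve under the two separate drifts, with a source $\nu\mathrm E(SS')$ in the $RR'$ component. The $RR$ element of the propagator of one drift is $e^{\mu t/2}\sum_\pm c_\pm e^{\pm i\omega t}$, where

$$\omega^2=4q^2-\mu^2/4,\qquad c_\pm=\tfrac12(1\mp i\mu/2\omega).$$

Eliminating these four correlators, and denoting time convolution by $*$, we find

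$$\dot r=\nu^2F*r,\qquad F(t)=\sum_{\sigma,\sigma'=\pm}c_\sigma c'_{\sigma'}e^{\gamma_{\sigma\sigma'}t},\qquad \gamma_{\sigma\sigma'}=-\tfrac{\mu+\mu'}2+i(\sigma\omega+\sigma'\omega').\tag{9}$$

The Laplace transform $\hat r(z)=1/[z-\nu^2\hat F(z)]$ is an explicit rational function with at most five poles. The variance is

$$\mathrm{Var}\,\mathcal E=\frac1{4\pi^2}\int_0^\pi\!\!\int_0^\pi qq'\,e^{(\mu+\mu')t}\,[r(t)-1]\,dq\,dq'.\tag{10}$$

Its leading order in $g$ is the result of Ref. [1]. In the complex model, the same elimination applied to Eq. (A1) gives Eq. (9) with $F=\frac12e^{-(\mu+\mu')t/2}\cos2(q-q')t$.

At $q=q'=\pi$ the kernel $F$ is a square, and it decays. Therefore $z=\nu^2\hat F(z)$ has a simple root $z_*>0$, and all other roots have smaller real part. This dominant pole and its positive residue persist for nearby momenta. Since $S-1\ge0$, those momenta bound $\mathrm E\,\mathcal E^2$ from below. Comparison with Eq. (1) yields, for every $g>0$,

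$$\liminf_{t\to\infty}\frac1t\ln\frac{\mathrm{Var}\,\mathcal E}{(\mathrm E\,\mathcal E)^2}\ge z_*>0.$$

### B. Weak noise

We first bound the correlations between distant modes. Let $F_1=1*F$ and $F_2=1*F_1$. Equation (9) gives

$$\dot r=\nu^2(F_1+F_1*\dot r),\qquad r-1=\nu^2(F_2+F_2*\dot r).$$

For small $g$ we have $|q-q'|\le|\gamma_{\sigma\sigma'}|\le C$, while $\mathrm{Re}\,\gamma_{\sigma\sigma'}$ and $\mathrm{Im}(c_\sigma c'_{\sigma'})$ are $O(g)$. Integrating the exponentials gives $|F_1|\le C/|q-q'|$ and $|F_2|\le C(1+s)/(q-q')^2$. When $|q-q'|\ge C(1+s)g$, the first identity implies $\int_0^t|\dot r|\le1$, and the second then implies

$$|r-1|\le C(1+s)\,g^2/(q-q')^2.\tag{11}$$

This bound also holds in the complex model.

Now fix $v=gq^2t$ and set $q'=q+gq^2\lambda/2$. As $g\to0$, the kernel $F$ becomes $\frac12e^{-2v}\cos\lambda v$, plus fast oscillations that vanish on integration. The limiting covariance $e^{4v}(r-1)$ has the following Laplace transform in $v$:

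$$\frac{8(z-2)}{(z-4)^2}\left[\lambda^2+\frac{z(z-2)(z-6)}{z-4}\right]^{-1}.$$

Its integral over $\lambda$ is $8\pi\hat V(z)$, where

$$\hat V(z)=\left(1+\frac2{z-4}\right)\frac1{\sqrt{(z-3)^2-1}\,\sqrt{(z-3)^2-9}}.\tag{12}$$

Inversion gives

$$V(v)=J(v)+2\int_0^ve^{4(v-y)}J(y)\,dy,\qquad J(v)=e^{3v}\int_0^vI_0(v-y)\,I_0(3y)\,dy.\tag{13}$$

Equation (11), together with $\mathrm ES^2\le e^{8gq^2t}$ from Eq. (8), justifies dominated convergence in Eq. (10). We obtain $\mathrm{Var}\,\mathcal E=g\pi^4\int_0^1y^4V(sy^2)\,dy+o(g)$, which is Eq. (2).

Since $V\simeq v$ for small $v$ and $V\simeq e^{6v}/\sqrt{12\pi v}$ for large $v$,

$$\mathcal R\simeq\frac{16\pi^2}{7s}\quad(s\ll1),\qquad \mathcal R\simeq\frac{8\pi^{3/2}}{3\sqrt3}\sqrt s\,e^{2s}\quad(s\gg1).$$

The first limit recovers $16/(7t)$. Between the two limits, the relative standard deviation has a minimum of order $\sqrt g$.

## IV. Distribution of the energy

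From now on $g=e^{-\alpha^2s}$ and $s\to\infty$. Constants $c,C>0$ may depend on fixed exponents and change between lines. We write $\Lambda(z)=z+z^2$, and $\|\cdot\|_p$ for the $L^p$ norm over noise. Time is divided into $k=\lceil s\rceil$ equal steps, and $M_m$ denotes the transfer matrix of step $m$.

### A. Independent momentum blocks

We use three facts derived in the appendices.

**(i) Moments (Appendix A).** In the reference model, $\mathrm ES^\beta$ lies between constant multiples of $e^{\Lambda(\beta)v}$ for every $\beta>0$.

**(ii) Stability (Appendix B).** An error $\varepsilon\le s^{-C}$ in each step produces a relative error at most $s^C\varepsilon$ in the $L^p$ norm of the product. The errors do not grow exponentially.

**(iii) Decoupling (Appendix C).** Let intervals $I_j\subset[2d,\pi]$ be separated by gaps of length at least $2d$, with $d\ge g$. The physical or complex model can be coupled to *independent* complex models $\tilde M$, one for each $I_j$. Different time steps remain independent, and for every $p$ and $q\in I_j$,

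$$\|M_m-\tilde M_m\|_p\le(g/d)^{1/2}e^{o(s)}.\tag{14}$$

By (ii) and (iii), statement (i) also holds in the physical model for $q\ge\pi/2$. Hence $\mathrm ES_q^2\le Ce^{6s}$ for all $q$, where for $q<\pi/2$ we use the bound $e^{8gq^2t}$.

Apply this to pairs with $|q-q'|\le Cgs$, and Eq. (11) to the remaining pairs. For any set $D$ of momenta, in the physical or complex model,

$$\mathrm{Var}\int_DqS_q\,dq\le s^Cg\,|D|\,e^{6s}.\tag{15}$$

Conversely, by (ii), pairs with $q\ge\pi-1/s$ and $|q-q'|\le gs^{-C}$ have covariance at least $ce^{6s}$. All negative covariances together contribute at most $s^Cge^{4s}$ in magnitude, by Eq. (11) and $S>0$. Thus $\mathrm{Var}\,\mathcal E=ge^{6s}s^{O(1)}$, the second part of Eq. (5).

### B. Gaussian regime

Let $\alpha>2$. Fix $p$ with $2<p<\alpha^2/2$, and a small $\theta>0$.

Consider an interval of length $ng$ with $n>e^{3\theta s}$. Divide it into $\lceil e^{\theta s}\rceil$ equal pieces. Remove from the left end of each a gap of length $2d$, with $d=nge^{-2\theta s}$. By Eq. (15), the gaps carry variance at most $g^2n\,e^{6s-\theta s/2}$. Apply (iii) to the remaining blocks, with step error $\varepsilon=(g/d)^{1/2}e^{o(s)}$.

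The errors obey

$$\mathrm E\,|S_q-\tilde S_q|\,|S_{q'}-\tilde S_{q'}|\le s^C\varepsilon^2\times\begin{cases}e^{6s},&\text{always},\\e^{4s},&|q-q'|\ge Cgs.\end{cases}\tag{16}$$

The first line follows from (i), (ii), and the Cauchy–Schwarz inequality. For the second, use $|S-\tilde S|\le C|M-\tilde M|(|M|+|\tilde M|)$. Cauchy–Schwarz reduces the claim to $L^2$ bounds on $(M-\tilde M)\otimes M'$ and $(M-\tilde M)\otimes\tilde M'$. Both are differences between perturbations of $M\otimes M'$, whose second moment grows as $e^{4s}$ by Eq. (11). Equation (B1) supplies these bounds.

Integrating Eq. (16), the mean square error in the energy of the interval is at most

$$s^C\varepsilon^2g^2\left(ne^{6s}+n^2e^{4s}\right)\le g^2n\,e^{6s-\theta s/2}.$$

Start from $[0,\pi]$ and repeat this construction inside each block until $n\le e^{3\theta s}$. The number of rounds is bounded. Within a round, centered errors from different parent intervals are independent, so their variances add. Consequently,

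$$\mathcal E-\mathrm E\,\mathcal E=\sum_j(X_j-\mathrm EX_j)+\text{remainder}.$$

The $X_j$ are independent block energies, and the remainder has variance $o(\mathrm{Var}\,\mathcal E)$. By (i),

$$\frac{\sum_j\mathrm E|X_j|^p}{(\mathrm{Var}\,\mathcal E)^{p/2}}\le s^C\frac{(ge^{3\theta s})^{p-1}e^{\Lambda(p)s}}{(ge^{6s})^{p/2}}=s^Ce^{-[(p-2)(\alpha^2/2-p)-3\theta(p-1)]s}.$$

This vanishes for small $\theta$. Lyapunov's central limit theorem gives the first line of Eq. (4).

### C. Stable regimes

Let $0<\alpha<2$ with $\alpha\ne1$. Define

$$A_0=e^{(1+2\alpha)s},\qquad \psi(y)=\begin{cases}1-e^{-y},&\alpha<1,\\e^{-y}-1+y,&\alpha>1.\end{cases}$$

Note that $e^{\Lambda(\alpha)s}=gA_0^\alpha$ and $gA_0=e^{2s}g^{(1-1/\alpha)^2}$. Choose $0<\eta<1/16$. If $\alpha>1$, require also that $(1-1/\alpha)^2<\frac14-2\eta$.

The key estimate concerns $Y_v=\int_0^nS_v(\lambda)\,d\lambda$ in the reference model. Suppose $1\le n\le Cg^{-1/2+\eta}$, $s/4\le v\le s$, and $A=A_0s^{O(1)}$. Appendix D shows that, uniformly in these parameters and for each $x>0$,

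$$\mathrm E\psi(Y_v/A)\le s^C\,ng\,(A_0/A)^\alpha,\tag{17}$$

$$\mathrm E\psi(Y_v/A)\ge s^{-C}\,ng\,(A_0/A)^\alpha\quad\text{if }v\ge s-1,\tag{18}$$

$$\mathrm E\psi(xY_v/A)=[x^\alpha+o(1)]\,\mathrm E\psi(Y_v/A)+ng\,O(s^{-\infty}).\tag{19}$$

Here $O(s^{-\infty})$ means smaller than every power of $1/s$, and the exponent $C$ does not depend on $A$.

We now reduce $\mathcal E$ to such blocks, allowing errors smaller than $gA_0$ by a power of $g$. Momenta below $\pi/2$ have mean energy $O(e^{s/2})$, whereas $gA_0\ge e^s$. They can be dropped, as can the $-1$ in Eq. (6).

Cover $[\pi/2,\pi]$ by blocks of length $\ell\sim g^{1/2+\eta}$ and gaps of length $2d\sim g^{1/2+2\eta}$. Apply (iii). In each block, also replace the amplitude $q$ in Eq. (7) by its central value $q_j$, which adds $O(\ell)$ to Eq. (14). Each block is now an independent reference model, with

$$v_j=gq_j^2t,\qquad n_j=\frac{2\ell}{gq_j^2},\qquad X_j=\frac{q_j}{2\pi}\int_{I_j}\tilde S_q\,dq=\frac{gq_j^3}{4\pi}Y_{v_j}.$$

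By (ii), for each $\beta>0$,

$$\mathrm E|qS_q-q_j\tilde S_q|^\beta\le g^{\beta(1/4-2\eta)}e^{\Lambda(\beta)s}.\tag{20}$$

For $\alpha>1$, Eq. (20) with $\beta=1$ shows that the integrated error is negligible in $L^1$.

For $\alpha<1$, let $f=|qS_q-q_j\tilde S_q|$. The cell bounds of Appendix B give $\mathrm E\sup f^\alpha\le s^Cg^{-1}e^{\Lambda(\alpha)s}=s^CA_0^\alpha$. Combine $\int f\le(\sup f)^{1-\alpha}\int f^\alpha$ with Eq. (20) and Markov's inequality. The error is at most $s^Cg^{\alpha/8}\,gA_0$ with probability tending to one.

Define the scale $a$ by

$$\sum_j\mathrm E\psi(X_j/a)=1.\tag{21}$$

The left side is continuous and decreasing in $a$. The sum of $n_jg$ is of order one over all blocks, and of order $1/s$ over blocks with $v_j\ge s-1$. Equations (17) and (18) therefore give $a=gA_0s^{O(1)}$, the first part of Eq. (5). Equation (19) then gives

$$\sum_j\mathrm E\psi(xX_j/a)\to x^\alpha,$$

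and each term tends to zero uniformly by Eq. (17).

For $\alpha<1$, independence now yields

$$\mathrm Ee^{-x\sum_jX_j/a}=\prod_j\left[1-\mathrm E\psi(xX_j/a)\right]\to e^{-x^\alpha}.$$

For $\alpha>1$, put $m_j=x\,\mathrm EX_j/a$. Then $\sum_jm_j^2\le s^Cg^{1/2-2(1-1/\alpha)^2}\to0$, so

$$\mathrm Ee^{-x\sum_j(X_j-\mathrm EX_j)/a}=\prod_je^{m_j}\left[1-m_j+\mathrm E\psi(xX_j/a)\right]\to e^{x^\alpha}.$$

Convergence of Laplace transforms on an open interval, to the transform of a probability law, implies convergence in distribution [12].

Finally, treat the gaps as a second family of blocks with its own coupling. Their total length is $O(g^\eta)$, so Eq. (17) bounds their $\psi$ sum by $s^Cg^\eta$. The same two products now tend to one. The energy of the gaps, centered if $\alpha>1$, is thus $o(a)$ in probability. This completes the derivation of Eq. (4).

## V. Conclusion

The statistics of the heating change at three distinct times. At $t_f/4$ the fluctuations cease to be Gaussian, and the standard deviation begins to overestimate the width of the distribution. At $t_f/2$ the standard deviation overtakes the mean, although $\mathcal E/\mathrm E\,\mathcal E$ still tends to one in probability. At $t_f$ self-averaging ends. With $s_f=\ln(1/g)$, a typical realization then has

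$$\ln\mathcal E=s+2\sqrt{s\,s_f}-s_f+O(\ln s),$$

whereas Eq. (1) gives $2s+O(\ln s)$. Taking $L\to\infty$ cannot restore self-averaging, because that limit has already been taken.

Like Eq. (1), these are statements about the quadratic theory with a momentum cutoff. The minimum of the relative fluctuations occurs at mode occupations of order one. The stable regimes involve occupations that are powers of $1/g$, so observing them requires very weak anharmonicity. We have not treated the critical values $\alpha=1,2$ or determined the power of the logarithm in $a$.

## Appendix A: MOMENTS OF THE REFERENCE MODEL

Let $P\ge0$ be a $2\times2$ matrix with unit diagonal. The matrix $MPM^\dagger$ has equal diagonal entries $G$ and an off-diagonal entry $Q$. For $P=1$ we have $G=S$. Equation (7) gives

$$dG=2G\,dv+2\,\mathrm{Re}(Q^*dZ),\qquad dQ=Q\,dv+2G\,dZ,\tag{A1}$$

and $G^2-|Q|^2=\det P\le1$ is conserved.

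If $\det P=0$, write $G=e^\rho$ and $Q=e^{\rho+i\vartheta}$. Then $d\rho+i\,d\vartheta=dv+2e^{-i\vartheta}dZ$. Hence $\rho$ is Gaussian with mean $v$ and variance $2v$, and $\mathrm Ee^{\beta\rho}=e^{\Lambda(\beta)v}$. Every $P$ is a convex combination of two such singular matrices, so

$$\tfrac12e^{\rho_1}\le G\le e^{\rho_1}+e^{\rho_2}.\tag{A2}$$

This proves (i), for $G$ as well as $S$.

Next, consider two detunings with $\delta=\lambda-\lambda'>0$, and let $\Delta=\vartheta'-\vartheta+\delta v$. By Itô's rule, the drift of $e^{\beta(\rho+\rho')}f(\Delta)$ is $e^{\beta(\rho+\rho')}\mathcal Lf$, where

$$\mathcal Lf=2(1-\cos\Delta)f''+(\delta-4\beta\sin\Delta)f'+\left[2\beta+2\beta^2(1+\cos\Delta)\right]f.$$

Take $0<\beta\le1$ and $f=1-\varepsilon\sin\Delta$ with $0<\varepsilon\le1/2$. With $y=1-\cos\Delta$,

$$[\mathcal L-\Lambda(2\beta)]f\le-\varepsilon\delta+\varepsilon\delta y+12\varepsilon\sqrt y-\beta^2y.$$

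For $\varepsilon=c_0\min(\delta,1/\delta)$ with $c_0$ small, the right side is at most $-\varepsilon\delta/2$. For $\delta\ge4$ we may instead take $\varepsilon=2\beta^2/\delta$, which gives $\mathcal Lf\le[2\Lambda(\beta)+C/\delta]f$. Each choice yields a nonnegative supermartingale. Using Eq. (A2), we conclude that

$$\mathrm E(SS')^\beta\le Ce^{\Gamma v},\qquad \Gamma=\min\left\{\Lambda(2\beta)-c\min(\delta^2,1),\ 2\Lambda(\beta)+C/\delta\right\}.\tag{A3}$$

We also need the tail of $G$. For $z=\beta+i\kappa$ with $0<\beta<2$, Eq. (A1) gives

$$\partial_v\mathrm EG^z=\Lambda(z)\,\mathrm EG^z+z(1-z)\det P\;\mathrm EG^{z-2}.$$

The process $1/G$ is a supermartingale, and $G^2\ge\det P$. Hence $\det P\;\mathrm EG^{\beta-2}\le1$. For $\beta\ge1$ this is Jensen's inequality, and for $\beta<1$ it follows from $\det P\;G^{\beta-2}\le1/G$.

Integrating the differential equation gives $\mathrm EG^z=c_v(z)e^{\Lambda(z)v}$. The function $c_v$ is analytic and bounded, uniformly in $v$ and $P$, in a fixed neighborhood of $\beta$. Moreover, $c_v(\beta)\ge2^{-\beta}$ by Eq. (A2). For $|\kappa|\ge\kappa_0$, with $\kappa_0$ small, the same integration gives

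$$|\mathrm EG^z|\le C(1+\kappa^2)(1+v)\,e^{[\Lambda(\beta)-\kappa_0^2]v}.$$

For $\beta$ near $\alpha$, the Mellin representation of $\psi$ is $\psi(y)=\pm\frac1{2\pi}\int\Gamma(-z)\,y^z\,d\kappa$, with the upper sign for $\alpha>1$. Here $\Gamma(\cdot)$ is Euler's function. Since $\Lambda(z)-(1+2\beta)z=-\beta^2-\kappa^2$, Laplace's method yields

$$\mathrm E\psi\!\left(xGe^{-(1+2\beta)v}\right)=\frac{|\Gamma(-\beta)|\,c_v(\beta)}{\sqrt{4\pi v}}\,x^\beta e^{-\beta^2v}\,[1+o(1)]\tag{A4}$$

as $v\to\infty$. This is uniform in $P$ and in $\beta$ near $\alpha$.

## Appendix B: PERTURBATION OF RANDOM PRODUCTS

Let $(N_m,D_m)$, $m=1,\dots,k$, be independent pairs of matrices. The $D_m$ may depend on a parameter. Suppose that

$$\mathrm E|N_j\cdots N_{i+1}|^p\le Ce^{\Gamma(j-i)}\quad(i\le j),\qquad \big\|\sup|D_m|\big\|_p\le\varepsilon,$$

with $\Gamma$ bounded. Put $p'=\min(p,1)$. If $k\varepsilon^{p'}\le1$, then

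$$\mathrm E\sup\Big|\prod_m(N_m+D_m)-\prod_mN_m\Big|^p\le C\,k^{p/p'}\varepsilon^p\,e^{\Gamma k}.\tag{B1}$$

To see this, expand the product. By independence, each term with $j$ factors $D_m$ has $p$th moment at most $C^{j+1}\varepsilon^{pj}e^{\Gamma k}$. Apply the triangle inequality for $\|\cdot\|_p^{p'}$, and use $\sum_{j\ge1}\binom kj(C\varepsilon^{p'})^j\le C'k\varepsilon^{p'}$. This proves Eq. (B1), which is statement (ii).

Equation (B1) also controls suprema over small cells. Differentiate Eq. (7) and apply the Burkholder–Davis–Gundy and Gronwall inequalities on one step. This gives $\|\partial_\lambda M_m\|_p\le Ck$ in the reference model and $\|\partial_qM_m\|_p\le Ct$ in the physical model. Take $N_m=M_m(\lambda_0)$ and $p=2\beta$. With $k=\lceil v\rceil$ and $h\le k^{-C}$, Cauchy–Schwarz gives

$$\mathrm E\sup_{|\lambda-\lambda_0|\le h,\;P}|G(\lambda)-G(\lambda_0)|^\beta\le Ck^Ch^\beta e^{\Lambda(\beta)v}.\tag{B2}$$

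Taking $N_m=M_m(\lambda)\otimes M_m(\lambda')$ shows that Eq. (A3) remains true with a supremum over two cells of length $s^{-C}$. Taking $N_m=\tilde M_m$ from (iii) gives the analogue of Eq. (B2) in the physical model, for $q\ge\pi/2$ and cells of length $gs^{-C}$.

## Appendix C: DECOUPLING OF MOMENTUM BLOCKS

Consider one time step, of length $T=t/k\sim1/g$. Let $e_l=T^{-1/2}e^{2\pi ilt/T}$. The Fourier coefficients $\zeta_l=\int e_l\,dB$ with $l\ge1$ are independent standard complex Gaussians, in both the physical and the complex model.

Assign to $I_j$ the band of indices $l$ for which $\pi l/T$ lies at distance less than $d$ from $I_j$. These bands are disjoint sets of positive integers. Define $\tilde B_j$ by giving it the coefficients $\zeta_l$ in its own band, and fresh independent complex Gaussians at all other $l\in\mathbb Z$. The $\tilde B_j$ are independent complex Brownian motions. We repeat the construction independently on every step.

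Iterate Eq. (7). Apart from the scalar $e^{gq^2T/2}$ and constant phases, each entry of $M_m$ is a sum of multiple Wiener integrals with coefficients $(q\sqrt g)^n$ and kernels

$$f_n=\mathbf 1_{t_1<\dots<t_n}\,e^{\pm2iq(t_1-t_2+t_3-\cdots)}.$$

The entries of $\tilde M_m$ have the same kernels, integrated alternately against $\tilde B_j$ and $\tilde B_j^*$.

Let $\Pi$ project each variable onto the band of $I_j$ or onto its complex conjugate, according to the sign in the exponent. The two integrals of $\Pi f_n$ are *identical*, since they are the same Wick polynomial in the shared $\zeta_l$ and $\zeta_l^*$.

In any one variable, $f_n$ is $e^{\pm2iqt}$ times the indicator of an interval. Its Fourier coefficients are bounded by $T^{-1/2}/|q-\pi l/T|$. Their squares sum to at most $C/d$ outside the band. Summing over the $n$ variables gives

$$\|f_n-\Pi f_n\|^2\le\frac{Cn}{d}\,\frac{T^{n-1}}{(n-1)!}.$$

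For $p\ge2$, hypercontractivity [13] bounds the $L^p$ norm of an $n$-fold Wiener integral with kernel $f$ by $C(p-1)^{n/2}\sqrt{n!}\,\|f\|$. The $n$th terms of $M_m$ and $\tilde M_m$ therefore differ by at most $C^n(Td)^{-1/2}$. Each term is also bounded by $C^n/\sqrt{n!}$, because $f_n$ is supported on a simplex.

Use the first bound for $n\le s/\sqrt{\ln s}$ and the second for larger $n$. Summation gives Eq. (14). The second bound also shows that replacing the amplitude $q$ by $q_j$ costs $O(|q-q_j|)$.

## Appendix D: TAIL OF A SINGLE BLOCK

Here "negligible" means $O(s^{-\infty})$. For $\gamma$ near $\alpha$ we use $\psi(y)\le y^\gamma$ and

$$|\psi(y)-\psi(y')|\le\begin{cases}|y-y'|^\gamma,&\alpha<1,\\|y-y'|\,(y+y')^{\gamma-1},&\alpha>1.\end{cases}\tag{D1}$$

**Upper bound.** Write $Y_v^\alpha=(\iint SS')^{\alpha/2}$ and divide the integral into cells of side $s^{-C}$. Since $\alpha/2<1$, this power is subadditive.

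Apply the cell version of Eq. (A3) with $\beta=\alpha/2$. Use its first bound for $\delta\le s$ and its second for $\delta>s$. We have $2\Lambda(\alpha/2)=\Lambda(\alpha)-\alpha^2/2$ and $ne^{-\alpha^2s/2}\le Cg^\eta$. Therefore, for all $v\le s$,

$$\mathrm EY_v^\alpha\le s^Cn\left[e^{\Lambda(\alpha)v}+g^\eta e^{\Lambda(\alpha)s}\right].\tag{D2}$$

This proves Eq. (17). If we keep only pairs with $\delta>w=s^{-1/4}$, the same calculation gives, for $s/2\le v\le s$,

$$\mathrm E\Big(\iint_{|\lambda-\lambda'|>w}SS'\Big)^{\alpha/2}\le n\,e^{\Lambda(\alpha)s}\,e^{-c\sqrt s}.\tag{D3}$$

**Lower bound.** Let $v\ge s-1$, $h=s^{-C_1}$, and $A'=2A/h$. For integers $0\le i\le n-1$, let $\Omega_i$ be the event that $S(i)\ge A'$ and that $|S-S(i)|\le A'/2$ on $[i,i+h]$. Any $\Omega_i$ implies $Y_v\ge A$.

The Gaussian tail of $\rho$, together with Eqs. (A2) and (B2), gives

$$\mathrm P(\Omega_i)\ge\left(cs^{-1/2}-s^Ch^\alpha\right)A'^{-\alpha}e^{\Lambda(\alpha)s}.$$

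The first term dominates when $C_1$ is large. By Markov's inequality and Eq. (A3), $\sum_{i\ne j}\mathrm P(\Omega_i\cap\Omega_j)$ is at most $nA'^{-\alpha}e^{\Lambda(\alpha)s}$ times a power of $g$. Bonferroni's inequality now proves Eq. (18).

**Power law.** We show that a short final stretch of the evolution multiplies the whole block by one broadly distributed factor. The idea is akin to the use of a final Gaussian perturbation in extreme-value problems [14].

Let $u=\ln^2s$. If $v\le s-u$, both expectations in Eq. (19) are negligible compared with $ng$, by Eq. (D2). Otherwise, condition on the noise up to time $v-u$. Write $S_0$ and $Y_0$ for the values at that time, and $\mathrm E_0$ for the conditional average. Then

$$S_v(\lambda)=\tfrac12\mathrm{tr}\left[M(\lambda)P(\lambda)M(\lambda)^\dagger\right],$$

where $M$ is an independent reference model run for time $u$, and $P(\lambda)\ge0$ has diagonal entries $S_0(\lambda)$.

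Call the block *narrow* if

$$\iint_{|\lambda-\lambda'|>w}S_0S_0'\le e^{-s^{1/4}}Y_0^2.$$

Minkowski's inequality gives $\mathrm E_0Y_v^2\le Ce^{6u}Y_0^2$. By Eq. (D3), blocks that are not narrow contribute at most $s^Cng\,e^{6u+s^{1/4}-c\sqrt s}$ to either expectation in Eq. (19). This is negligible compared with $ng$.

In a narrow block, averaging over $\lambda'$ with weight $S_0'/Y_0$ shows that some $\lambda_*$ satisfies

$$\int_{|\lambda-\lambda_*|>w}S_0\,d\lambda\le e^{-s^{1/4}}Y_0.$$

Let $\hat Y$ be the block integral with every $M(\lambda)$ replaced by $M(\lambda_*)$. Then $\hat Y=Y_0G$, where $G$ is the process of Appendix A at time $u$ with $P=Y_0^{-1}\int P(\lambda)\,d\lambda$.

Apply Eq. (B2), with $k=\lceil u\rceil$ and $h=w$, inside the window around $\lambda_*$. Apply Minkowski's inequality outside it. For $\gamma$ near $\alpha$, this gives

$$\mathrm E_0|Y_v-\hat Y|^\gamma\le s^{-c}\,Y_0^\gamma e^{\Lambda(\gamma)u},\qquad \mathrm E_0Y_v^\gamma\le C\,Y_0^\gamma e^{\Lambda(\gamma)u}.\tag{D4}$$

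Define $\beta$ by $A/Y_0=e^{(1+2\beta)u}$, and fix a small $\varepsilon>0$. If $\pm(\beta-\alpha)>\varepsilon$, choose $\gamma=\alpha\pm\varepsilon$ in Eq. (D4). Then

$$\mathrm E_0\psi(xY_v/A)\le Ce^{-\varepsilon^2u}(Y_0/A)^\alpha e^{\Lambda(\alpha)u}.$$

By Eq. (D2), the average of this bound is negligible compared with $ng$.

If $|\beta-\alpha|\le\varepsilon$, use Eqs. (D1) and (D4) with $\gamma=\beta$, and Hölder's inequality when $\alpha>1$. Replacing $Y_v$ by $\hat Y$ changes $\mathrm E_0\psi(xY_v/A)$ by $O(s^{-c}e^{-\beta^2u})$. By Eq. (A4), this is small compared with the main term, which has order $u^{-1/2}e^{-\beta^2u}$. Hence

$$\mathrm E_0\psi(xY_v/A)=x^\beta\,[1+o(1)]\;\mathrm E_0\psi(Y_v/A).$$

Averaging over the earlier noise, and then letting $\varepsilon\to0$, proves Eq. (19).
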